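\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amssymb,amsthm,bm,microtype,hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}

\newcommand{\Nb}{\mathbb{N}}
\newcommand{\Qb}{\mathbb{Q}}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\wh}[1]{\widehat{#1}}
\newcommand{\fl}[1]{\lfloor #1 \rfloor}
\newcommand{\da}{{\downarrow}}
\newcommand{\shuf}{\bm{\sigma}}
\DeclareMathOperator{\den}{den}

\title{On shuffles in cohesive powers of $\omega$: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Dimitrov, Harizanov, Morozov, Shafer, Soskova, and Vatev proved that, for a co-c.e.\ cohesive set $C$ and a Boolean combination $X$ of $\Sigma_2$ sets of positive integers, some computable copy of $\omega$ has cohesive power $\omega + \shuf(X \cup \{\omega + \zeta\eta + \omega^*\})$ over $C$, and that $\omega + \shuf(X)$ also occurs when $X$ is finite and non-empty. We give a short proof with no priority argument. The copy of $\omega$ is defined by a formula: keep the non-negative rationals $q$ whose denominator is at most $h(\fl{q})$, for a suitable fast-growing function $h$, and replace each of them by a finite order. The proof applies to all $\Sigma_3$ sets $X$. With a different $h$, it also yields Shafer's strengthening, in which one copy of $\omega$ serves for all $\Delta_2$ cohesive sets.
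\end{abstract}

\maketitle

\section{Introduction}

Skolem~\cite{Skolem} obtained a non-standard model of arithmetic by identifying arithmetical functions that agree on almost all of a suitable infinite set. Feferman, Scott, and Tennenbaum~\cite{FST} considered the analogous construction with computable functions, and Dimitrov~\cite{Dimitrov} extended it to arbitrary computable structures under the name \emph{cohesive power}. Unlike an ultrapower, a cohesive power depends on how the structure is presented. Dimitrov, Harizanov, Morozov, Shafer, Soskova, and Vatev~\cite{DHMSSV} showed that this dependence is already strong for the order-type $\omega$ of the natural numbers.

Write $\zeta$ and $\eta$ for the order-types of the integers and the rationals, $\omega^*$ for the reverse of $\omega$, and $\shuf$ for the shuffle (Definition~\ref{def-shuffle}). We identify a positive integer with the finite order-type of that size, and we abbreviate
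\[
\Omega = \omega + \zeta\eta + \omega^*.
\]
The main theorem of~\cite{DHMSSV}, numbered 6.10 there, concerns a co-c.e.\ cohesive set $C$ and a Boolean combination $X \subseteq \Nb \setminus \{0\}$ of $\Sigma_2$ sets. It provides a computable copy of $\omega$ whose cohesive power over $C$ has type $\omega + \shuf(X \cup \{\Omega\})$ and, for finite non-empty $X$, another whose power has type $\omega + \shuf(X)$. Shafer~\cite[Theorem~4.5]{Shafer} later proved that the copies can be chosen to work for all $\Delta_2$ cohesive sets at once. Gonzalez and Shafer~\cite{GS} record this as the most general result known of its kind.

We give a short, self-contained proof of both theorems, for a larger class of sets $X$.

\begin{itemize}
\item The theorem of~\cite{DHMSSV} holds for every $\Sigma_3$ set $X$ (Theorem~\ref{thm-main}). Boolean combinations of $\Sigma_2$ sets are $\Sigma_3$, so this contains the original statement.

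\medskip

\item Shafer's theorem also holds for every $\Sigma_3$ set $X$ (Theorem~\ref{thm-delta2}).
\end{itemize}

The proof rests on one observation. There is a function $h \colon \Nb \to \Nb$, computably approximable from below, whose value at any non-standard element of the cohesive power of $\Nb$ exceeds \emph{every} element of that power. A bound of the form $y < h(m)$ therefore leaves finitely many choices for $y$ when $m$ is standard and imposes no restriction when $m$ is non-standard. We use this twice, in place of the two main constructions of~\cite{DHMSSV}.

\begin{itemize}
\item In~\cite[Theorem~5.3]{DHMSSV}, a priority construction inserts points between the values of pairs of computable functions, while guessing on which sides of certain partitions those values fall so as to preserve the order-type $\omega$. Here we bound the denominators of rationals by $h$. The order-type is $\omega$ because $h$ takes finite values, and the non-standard part of the power is dense because the bound disappears there.

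\medskip

\item In~\cite[Lemmas~6.6--6.9]{DHMSSV}, finite orders are built in stages, in an expanded language, and are analyzed through a version of {\L}o\'{s}'s theorem for cohesive products. Here their sizes are given by the single formula~\eqref{eq-w}, in which $h$ detects the non-standard colors.
\end{itemize}

Several ingredients come from earlier work. From~\cite{DHMSSV} we take the plan of coloring a copy of $\omega$ and replacing its points by finite orders according to their colors, the use of $\min X$ as a default size, and the arguments for Lemmas~\ref{lem-segment} and~\ref{lem-sum}, which we give in full. Coding sets into shuffles by approximating block sizes is a standard technique; see Ash, Jockusch, and Knight~\cite{AJK} and Kach~\cite{Kach}. The growth lemmas for $h$ also have classical relatives. Lemma~\ref{lem-h} uses a familiar kind of argument about maximal sets, whose complements are well known to be very sparse (see~\cite{Soare}), and its conclusion resembles the definability of the standard cut in existentially complete models of arithmetic~\cite{HW}. Lemma~\ref{lem-h-delta2} is related to the existence of infinite $\Pi_1$ sets without $\Delta_2$ cohesive subsets, for which see Lerman, Shore, and Soare~\cite{LSS} and Shafer~\cite{Shafer}, who also reports examples due to Shavrukov. Its diagonalization is in the style of Jockusch and Stephan~\cite{JS}. Our contribution is to reduce the theorem to this one growth property.

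Section~\ref{sec-prelim} fixes notation and proves two elementary facts about cohesive powers. Section~\ref{sec-dense} defines $h$ and obtains the order-type $\omega + \eta$. Section~\ref{sec-shuffle} completes the proof of the main theorem. Section~\ref{sec-delta2}, which is not needed for that proof, treats $\Delta_2$ cohesive sets.

\section{Cohesive powers of c.e.\ suborders}\label{sec-prelim}

We write $(\varphi_e)_{e \in \Nb}$ for the usual list of partial computable functions and $\langle \cdot, \cdot \rangle$ for a computable bijective pairing function. An infinite set $C \subseteq \Nb$ is \emph{cohesive} if no c.e.\ set splits it into two infinite parts. Given such a $C$, we say that a statement about $n$ holds \emph{a.e.}\ if it holds for all but finitely many $n \in C$. Thus a c.e.\ condition on $n$ that holds for infinitely many $n \in C$ holds a.e., and every c.e.\ condition either holds a.e.\ or fails a.e.

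\begin{Definition}
Let $\mc{D} = (D, \prec)$ be a computable linear order, and let $C$ be cohesive. The elements of the \emph{cohesive power} $\prod_C \mc{D}$ are the classes $[\alpha]$ of partial computable functions $\alpha$ from $\Nb$ to $D$ that are defined a.e., two functions being identified when they agree a.e. We put $[\alpha] \prec [\beta]$ when $\alpha(n) \prec \beta(n)$ a.e. For $A \subseteq D$, let
\[
\wh{A} = \bigl\{ [\alpha] \in \textstyle\prod_C \mc{D} : \alpha(n) \in A \text{ a.e.} \bigr\},
\]
with the induced order. The set $C$ in this notation will be clear from context.
\end{Definition}

The power is countable. It is linearly ordered because one of the three c.e.\ conditions $\alpha(n) \prec \beta(n)$, $\alpha(n) = \beta(n)$, and $\beta(n) \prec \alpha(n)$ must hold for infinitely many $n \in C$. We identify each $a \in D$ with the class of the constant function with value $a$.

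The first lemma lets us work with c.e.\ subsets of a fixed order instead of building computable orders.

\begin{Lemma}\label{lem-ce}
Let $A$ be an infinite c.e.\ subset of a computable linear order. There is a computable linear order $\mc{L} \cong A$ such that $\prod_C \mc{L} \cong \wh{A}$ for every cohesive set $C$.
\end{Lemma}

\begin{proof}
Take a computable bijection $f \colon \Nb \to A$, and let $\mc{L}$ be $\Nb$ with the order pulled back along $f$. The map $[\alpha] \mapsto [f \circ \alpha]$ embeds $\prod_C \mc{L}$ into $\wh{A}$. It is onto because $f^{-1}$ is a partial computable function with domain $A$.
\end{proof}

Now consider $\wh{\Nb} = \prod_C(\Nb, <)$. If a partial computable function takes some value at infinitely many $n \in C$, then it takes that value a.e. So for each $[\alpha] \in \wh{\Nb}$, either $\alpha$ is a.e.\ constant or $\alpha(n) \to \infty$ along $C$. We call $[\alpha]$ \emph{standard} in the first case and \emph{non-standard} in the second.

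\begin{Lemma}\label{lem-segment}
Let $[\nu] \in \wh{\Nb}$. The set of elements of $\wh{\Nb}$ below $[\nu]$ has exactly $k$ elements if $\nu(n) = k$ a.e., and it has order-type $\Omega$ if $[\nu]$ is non-standard.
\end{Lemma}

\begin{proof}
Adding $1$ pointwise gives the immediate successor of an element of $\wh{\Nb}$, and subtracting $1$ gives the immediate predecessor of a non-zero element. The first claim follows. It also follows that $[\alpha] \leq [\beta]$ lie in the same \emph{block}, meaning that only finitely many elements are between them, exactly when $[\beta - \alpha]$ is standard.

Let $[\nu]$ be non-standard. The segment below $[\nu]$ has endpoints $0$ and $[\nu - 1]$, which lie in different blocks. So its first block has type $\omega$, its last block has type $\omega^*$, and all its other blocks have type $\zeta$. If $[\alpha] < [\beta]$ lie in different blocks, then $n \mapsto \fl{(\alpha(n) + \beta(n))/2}$ represents an element of a block strictly between theirs. The intermediate blocks therefore form a non-empty countable dense order without endpoints, which has type $\eta$.
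\end{proof}

\section{A copy of \texorpdfstring{$\omega$}{omega} in the rationals with a dense non-standard part}\label{sec-dense}

A function $f$ with values in $\Nb$ is \emph{limitwise monotonic} if the relation $y < f(x)$ is c.e. We need such a function with the following growth property.

\begin{Definition}
A function $h \colon \Nb \to \Nb \setminus \{0\}$ \emph{overshoots} the cohesive set $C$ if, for every non-standard $[\alpha] \in \wh{\Nb}$ and every $[\beta] \in \wh{\Nb}$,
\[
\beta(n) < h(\alpha(n)) \quad \text{a.e.}
\]
\end{Definition}

\begin{Lemma}\label{lem-h}
Every co-c.e.\ cohesive set is overshot by a limitwise monotonic function.
\end{Lemma}

\begin{proof}
Let $C = \{c_0 < c_1 < \cdots\}$ be co-c.e.\ and cohesive. With the convention $\max \emptyset = 0$, put
\[
h(m) = 1 + \max \{ \varphi_e(n) : e \leq m,\ n \leq c_{2m},\ \varphi_e(n)\da \}.
\]
The relation $n \leq c_{2m}$ is c.e., since it says that at least $n - 2m$ of the numbers below $n$ are outside $C$. Hence $h$ is limitwise monotonic.

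Let $[\alpha]$ be non-standard. After a finite change, we may assume that $\alpha$ is defined on all of $C$. The set
\[
U = \bigl\{ n : \alpha(n)\da \text{ and } (\forall j < n)\bigl( j \notin C \text{ or } \alpha(j)\da < \alpha(n) \bigr) \bigr\}
\]
is c.e. It contains $c_i$ exactly when $\alpha(c_i)$ exceeds all of $\alpha(c_0), \dots, \alpha(c_{i-1})$. This happens for infinitely many $i$ because $\alpha$ is unbounded on $C$, so by cohesiveness it happens for all $i$ from some $i_0$ on. Thus $\alpha(c_i) \geq i - i_0$ for $i \geq i_0$, and so $i \leq 2\alpha(c_i)$ for $i \geq 2i_0$. In other words, $n \leq c_{2\alpha(n)}$ a.e.

Now let $[\beta] \in \wh{\Nb}$, say $\beta = \varphi_e$. For almost every $n \in C$ we have $e \leq \alpha(n)$, $n \leq c_{2\alpha(n)}$, and $\varphi_e(n)\da$. For these $n$, the definition of $h$ gives $\beta(n) < h(\alpha(n))$.
\end{proof}

For the rest of this section and the next, fix a limitwise monotonic $h \colon \Nb \to \Nb \setminus \{0\}$. Let $Q$ be the ordered set of non-negative rationals, let $\den(q)$ be the denominator of $q$ in lowest terms, and define
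\[
R = \{ q \in Q : \den(q) \leq h(\fl{q}) \}.
\]
The set $R$ is c.e. It contains $\Nb$ and has finitely many points in each interval $[m, m+1)$, so it has order-type $\omega$.

Fix also a computable coloring $F \colon Q \to \Nb$ in which every color occurs densely; for example, let $F(q)$ be the exponent of $2$ in $\den(q)$. Given a cohesive set $C$, let
\[
I = \{ [\rho] \in \wh{Q} : \rho(n) \to \infty \text{ along } C \},
\]
and call $[F \circ \rho] \in \wh{\Nb}$ the \emph{color} of $[\rho] \in I$.

\begin{Lemma}\label{lem-dense}
Let $C$ be a cohesive set that $h$ overshoots.
\begin{enumerate}
\item The order $\wh{R}$ consists of $R$ followed by $I$.
\item The order $I$ has type $\eta$, and every $[\gamma] \in \wh{\Nb}$ is the color of a dense set of elements of $I$.
\end{enumerate}
\end{Lemma}

\begin{proof}
For (1), let $[\rho] \in \wh{Q}$, and put $\alpha(n) = \fl{\rho(n)}$. If $[\alpha]$ is non-standard, that is, if $[\rho] \in I$, then $\den(\rho(n)) < h(\alpha(n))$ a.e.\ because $h$ overshoots $C$. So $I \subseteq \wh{R}$. If $[\alpha]$ is a standard $m$ and $[\rho] \in \wh{R}$, then $\rho(n)$ lies a.e.\ in the finite set $R \cap [m, m+1)$, so $\rho$ is a.e.\ constant and $[\rho] \in R$. Every element of $R$ is below every element of $I$.

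For (2), the set $I$ is countable and contains the class of the identity function. It has no endpoints because it contains $[\rho/2]$ and $[\rho + 1]$ whenever it contains $[\rho]$. Given $[\rho] < [\rho']$ in $I$ and $[\gamma] \in \wh{\Nb}$, compute $\theta(n)$ by searching for a rational $q$ with $\rho(n) < q < \rho'(n)$ and $F(q) = \gamma(n)$. The search succeeds a.e., and $[\theta]$ is an element of $I$ of color $[\gamma]$ strictly between $[\rho]$ and $[\rho']$.
\end{proof}

In particular, $\wh{R} \cong \omega + \eta$. By Lemmas~\ref{lem-ce} and~\ref{lem-h}, this already proves the case $X = \{1\}$ of the finite part of the main theorem.

\section{Replacing the rationals by finite linear orders}\label{sec-shuffle}

We now replace each point $q$ of $R$ by $w(q)$ consecutive points, and we choose $w$ so that a prescribed shuffle appears in the power. As usual, $\sum_{x \in J} \mc{B}_x$ denotes the order obtained from a linear order $J$ by replacing each $x \in J$ by $\mc{B}_x$.

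\begin{Definition}\label{def-shuffle}
Let $Y$ be a non-empty, at most countable set of order-types. The \emph{shuffle} $\shuf(Y)$ is the order-type of any sum $\sum_{x \in J} \mc{B}_x$ in which $J$ has type $\eta$, every $\mc{B}_x$ has type in $Y$, and each member of $Y$ is the type of $\mc{B}_x$ for a dense set of $x$. Any two such sums are isomorphic by the usual back-and-forth argument (see~\cite[Chapter~7]{Rosenstein}).
\end{Definition}

\begin{Lemma}\label{lem-sum}
Let $w \colon Q \to \Nb \setminus \{0\}$ be limitwise monotonic. There is a computable copy $\mc{L}$ of $\omega$ such that, for every cohesive set $C$ that $h$ overshoots,
\[
\prod\nolimits_C \mc{L} \;\cong\; \omega + \sum_{[\rho] \in I} \mc{B}_\rho,
\qquad \text{where} \quad
\mc{B}_\rho = \{ [\iota] \in \wh{\Nb} : \iota(n) < w(\rho(n)) \text{ a.e.} \}.
\]
\end{Lemma}

\begin{proof}
Order $Q \times \Nb$ lexicographically, and let $A = \{ (q, i) : q \in R \text{ and } i < w(q) \}$. This set is c.e.\ and has order-type $\omega$, so by Lemma~\ref{lem-ce} it suffices to calculate $\wh{A}$. Taking coordinates identifies the elements of $\wh{A}$ with the pairs $([\rho], [\iota])$ such that $[\rho] \in \wh{R}$ and $[\iota] \in \mc{B}_\rho$. If one such pair is lexicographically below another, then the same is true of their values a.e. Thus $\wh{A} \cong \sum_{[\rho] \in \wh{R}} \mc{B}_\rho$. By Lemma~\ref{lem-dense}, $\wh{R}$ is $R$ followed by $I$. The summand at $q \in R$ has $w(q)$ elements by Lemma~\ref{lem-segment}, so the sum over $R$ has type $\omega$.
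\end{proof}

\begin{Lemma}\label{lem-shuffle}
Let $X \subseteq \Nb \setminus \{0\}$ be $\Sigma_3$. Let $Y = X \cup \{\Omega\}$, or let $Y = X$ with $X$ finite and non-empty. There is a computable copy $\mc{L}$ of $\omega$ such that $\prod_C \mc{L} \cong \omega + \shuf(Y)$ for every cohesive set $C$ that $h$ overshoots.
\end{Lemma}

\begin{proof}
By Lemma~\ref{lem-sum} and Lemma~\ref{lem-dense}(2), it suffices to define a limitwise monotonic $w$, independent of $C$, with two properties: for every $[\rho] \in I$ the type of $\mc{B}_\rho$ is in $Y$, and for each type in $Y$ there is a color all of whose elements $[\rho]$ give that type. Whenever $w \circ \rho$ agrees a.e.\ with a partial computable function $\nu$, the order $\mc{B}_\rho$ is the segment of $\wh{\Nb}$ below $[\nu]$, and Lemma~\ref{lem-segment} gives its type.

If $Y = X = \{k_0, \dots, k_N\}$, let $w(q) = k_{\min\{F(q), N\}}$. Then $w \circ \rho$ is partial computable with values in the finite set $X$, so it is a.e.\ equal to a member of $X$. For $j \leq N$, color $j$ gives $k_j$.

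If $Y = \{\Omega\}$, let $w(q) = \fl{q} + 1$. Then $w \circ \rho$ is partial computable and tends to infinity along $C$, so every $\mc{B}_\rho$ has type $\Omega$.

It remains to treat $Y = X \cup \{\Omega\}$ with $X \neq \emptyset$. Let $k = \min X$, and choose a computable predicate $P$ such that, for all $d \in \Nb$,
\[
k + d \in X \quad\Longleftrightarrow\quad \exists a\, \forall b\, \exists s\, P(d, a, b, s).
\]
For $q \in Q$, write $F(q) = \langle d, a \rangle$, and consider the two c.e.\ conditions
\[
S(q) \colon\ (\forall b < \fl{q})\, \exists s\, P(d, a, b, s)
\qquad \text{and} \qquad
T(q) \colon\ \fl{q} < h(F(q)).
\]
Writing $\chi_S$ and $\chi_T$ for their characteristic functions, define
\begin{equation}\label{eq-w}
w(q) = k + d \cdot \chi_S(q) + \fl{q} \cdot \chi_T(q). \tag{$*$}
\end{equation}
This function is limitwise monotonic because $S$ and $T$ are c.e.

Let $[\rho] \in I$. By cohesiveness, $\chi_S(\rho(n))$ and $\chi_T(\rho(n))$ are a.e.\ constant. Substituting these constants into~\eqref{eq-w} gives a partial computable $\nu$ that agrees with $w \circ \rho$ a.e. There are two cases.

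\begin{itemize}
\item The color of $[\rho]$ is non-standard. Then $T(\rho(n))$ holds a.e.\ because $h$ overshoots $C$. So $\nu(n) \geq \fl{\rho(n)}$ a.e., the element $[\nu]$ is non-standard, and $\mc{B}_\rho$ has type $\Omega$.

\medskip

\item The color of $[\rho]$ is a standard $\langle d, a \rangle$. Since $\fl{\rho(n)} \to \infty$, the condition $T(\rho(n))$ fails a.e., and $S(\rho(n))$ holds a.e.\ if and only if $\forall b\, \exists s\, P(d, a, b, s)$. If this last statement is true, then $\mc{B}_\rho$ has size $k + d \in X$. Otherwise $\mc{B}_\rho$ has size $k \in X$.
\end{itemize}

So every $\mc{B}_\rho$ has type in $Y$. The color represented by the identity function gives $\Omega$. Each $k + d \in X$ is given by the color $\langle d, a \rangle$, where $a$ is chosen so that $\forall b\, \exists s\, P(d, a, b, s)$.
\end{proof}

\begin{Theorem}\label{thm-main}
Let $C$ be a co-c.e.\ cohesive set, and let $X \subseteq \Nb \setminus \{0\}$ be a $\Sigma_3$ set, for instance a Boolean combination of $\Sigma_2$ sets. Some computable copy $\mc{L}$ of $\omega$ satisfies
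\[
\prod\nolimits_C \mc{L} \;\cong\; \omega + \shuf(X \cup \{\omega + \zeta\eta + \omega^*\}).
\]
When $X$ is finite and non-empty, some computable copy $\mc{L}$ of $\omega$ satisfies $\prod_C \mc{L} \cong \omega + \shuf(X)$.
\end{Theorem}

\begin{proof}
Apply Lemma~\ref{lem-shuffle} with the function $h$ that Lemma~\ref{lem-h} provides for $C$.
\end{proof}

\section{One copy of \texorpdfstring{$\omega$}{omega} for all \texorpdfstring{$\Delta_2$}{Delta 2} cohesive sets}\label{sec-delta2}

The order $\mc{L}$ of Lemma~\ref{lem-shuffle} depends on $C$ only through $h$. To obtain Shafer's uniform version, we therefore need only one function that overshoots all $\Delta_2$ cohesive sets. We use the limit lemma~\cite[Lemma~III.3.3]{Soare}: a function is computable from the jump $Z'$ of a set $Z$ if and only if it is the pointwise limit of a uniformly $Z$-computable sequence of functions.

\begin{Lemma}\label{lem-h-delta2}
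There is a limitwise monotonic function that overshoots every $\Delta_2$ cohesive set.
\end{Lemma}

\begin{proof}
Let $(\Phi_e)_{e \in \Nb}$ list the Turing functionals, and let $J_0 \subseteq J_1 \subseteq \cdots$ be a $0'$-computable enumeration of $0''$. Put $g(e, m) = 1$ if $\Phi_e^{J_m}(e)$ outputs $1$ within $m$ steps, and put $g(e, m) = 0$ otherwise. Then $g$ is computable from $0'$, and $\lim_m g(e, m) = \Phi_e^{0''}(e)$ whenever the latter converges to $0$ or $1$. By the limit lemma, $g = \lim_s g_s$ for uniformly computable $\{0,1\}$-valued functions $g_s$. Let $h(m)$ be the least $t \geq 1$ such that $g_s(e, m) = g(e, m)$ for all $s \geq t$ and all $e \leq m$. Then $y < h(m)$ if and only if either $y = 0$ or $g_s(e, m) \neq g_{s+1}(e, m)$ for some $s \geq y$ and $e \leq m$. So $h$ is limitwise monotonic.

Suppose that $h$ does not overshoot a $\Delta_2$ cohesive set $C = \{c_0 < c_1 < \cdots\}$. The condition $\beta(n) < h(\alpha(n))$ is c.e., so there are $[\alpha], [\beta] \in \wh{\Nb}$, with $[\alpha]$ non-standard, such that $\beta(n) \geq h(\alpha(n))$ a.e. We may assume that $\alpha$ and $\beta$ are defined on all of $C$. By cohesiveness,
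\[
G(e) = \lim_{i \to \infty} g_{\beta(c_i)}(e, \alpha(c_i))
\]
exists for every $e$. The expression under the limit is a $0'$-computable function of $e$ and $i$, so $G$ is computable from $0''$. Choose $e$ with $\Phi_e^{0''} = 1 - G$. For all sufficiently large $n \in C$,
\[
G(e) = g_{\beta(n)}(e, \alpha(n)) = g(e, \alpha(n)) = \Phi_e^{0''}(e) = 1 - G(e).
\]
The second equality holds because $e \leq \alpha(n)$ and $\beta(n) \geq h(\alpha(n))$, and the third holds because $\alpha(n) \to \infty$. This is a contradiction.
\end{proof}

\begin{Theorem}\label{thm-delta2}
For each $\Sigma_3$ set $X \subseteq \Nb \setminus \{0\}$, a single computable copy $\mc{L}$ of $\omega$ satisfies
\[
\prod\nolimits_C \mc{L} \;\cong\; \omega + \shuf(X \cup \{\omega + \zeta\eta + \omega^*\})
\]
for all $\Delta_2$ cohesive sets $C$. When $X$ is finite and non-empty, the same holds with $\omega + \shuf(X)$ on the right-hand side.
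\end{Theorem}

\begin{proof}
Apply Lemma~\ref{lem-shuffle} with the function $h$ of Lemma~\ref{lem-h-delta2}.
\end{proof}

\end{document}
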